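\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathbf D}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\MF}{HMF^{gr}}

\begin{document}

\title{On phantoms on some log Del Pezzo surfaces}
\author{Claude}
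\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $\XX$ be a smooth projective variety or orbifold over $\C$, and let
$\D^b(\XX)$ be its bounded derived category of coherent sheaves. Suppose that
this category has a full exceptional collection. A basic question is whether
every exceptional collection of the same length is full as well.

Recall that a collection $(T_1,\ldots,T_m)$ is \emph{exceptional} if
$\Hom^\bullet(T_i,T_i)=\C$ for all $i$ and $\Hom^\bullet(T_j,T_i)=0$ for $j>i$.
It is \emph{full} if it generates the category. A \emph{phantom} is a nonzero
admissible subcategory whose Grothendieck group and Hochschild homology vanish.
If the answer to the above question is negative, then the orthogonal to the
non-full collection is a phantom.

For smooth Del Pezzo surfaces the answer is positive by a theorem of
S.\,Kuleshov and D.\,Orlov~\cite{KO}, and A.\,Pirozhkov~\cite{Pi} showed that
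these surfaces have no phantoms at all. More generally, there are no phantoms on
a surface with a smooth anticanonical curve, see~\cite{BK,MXY1}. The first
phantoms were found on varieties of general type~\cite{GO,BBKS}.
J.\,Krah~\cite{Kr} discovered one on the plane blown up in ten general points.
Further examples on blow-ups in general points are given
in~\cite{KKL,MXY1,MXY2,HLSZ}, and examples for quivers with relations are given
in~\cite{LS}. Blowing up Krah's surface produces phantoms on Fano varieties of
dimension at least four, see~\cite[problem 21]{JS}. To our knowledge, no phantom
has been found on a Fano orbifold of dimension two, or on a smooth surface with
big anticanonical class.

For log Del Pezzo surfaces, regarded as smooth stacks, the existence of full
exceptional collections is known. A.\,Elagin~\cite{El} constructed them on the
hypersurfaces of degree $4n-2$ in $\P(1,2,2n-1,4n-3)$. The work of A.\,Ishii and
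K.\,Ueda~\cite{IU} provides them on all log Del Pezzo stacks, and G.\,Gugiatti
and F.\,Rota~\cite{GR} made them explicit for the infinite series of
hypersurfaces found by J.\,Johnson and J.\,Koll\'ar~\cite{JK}.

In this paper we show that the theorems of Kuleshov--Orlov and of Pirozhkov fail
for log Del Pezzo surfaces, already for weighted hypersurfaces. Give the
variables $x,y,z,w$ the degrees $2,3,5,9$. Let $f$ be \emph{any} homogeneous
polynomial of degree $18$ with an isolated singularity, for instance
$$f=x^9+y^6+yz^3+w^2.$$
Put $A=\C[x,y,z,w]/(f)$. Then $X=\Proj A\subset\P(2,3,5,9)$ is a log Del Pezzo
surface; it belongs to one of the sporadic families of~\cite{JK}. Coherent
sheaves on the smooth stack $\XX=[(\Spec A\setminus\{0\})/\C^*]$ form the
category $\qgr(A)$ of finitely generated graded $A$-modules modulo modules of
finite length. Our main result is the following.

\medskip
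\emph{Each of the three categories below has a full exceptional collection and
a non-full exceptional collection of the same length, and so contains a phantom:
\begin{itemize}
\item[(a)] $\D^b(Y)$, where $Y$ is the minimal resolution of $X$, a rational
surface with big anticanonical class;
\item[(b)] $\D^b(\XX)=\D^b(\qgr(A))$, the derived category of a two-dimensional
Fano orbifold;
\item[(c)] the category $\MF(f)$ of graded matrix factorizations of $f$, which
is fractional Calabi--Yau of dimension $17/9<2$.
\end{itemize}}

Almost all the work is done on $Y$. We show that $Y$ is the plane blown up in the
ten intersection points of three conics in special position, one of the points
being infinitely near. We divide these points into two sets $a_0,\ldots,a_4$ and
$b_0,\ldots,b_4$. To a pair of points $I$ we attach the line bundle $M_I$ of
conics through the other eight points. To a triple $J$ we attach the pull-back
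$W_J$ of $\Omega_{\P^2}(1)$ under the quadratic transformation centered at $J$.
Let $W$ be the pull-back of $\Omega_{\P^2}(1)$ from the original plane, let $h$
be the class of a line, and write $B^\dagger=B^\vee(-h)$. The non-full collection
is
\begin{multline}\label{coll}
\bigl((W^a_{012})^\dagger,(M^a_{01})^\dagger,(M^a_{02})^\dagger,
(W^a_{123})^\dagger,(W^a_{124})^\dagger,(M^a_{12})^\dagger,\\
W,\ M^b_{12},W^b_{124},W^b_{123},M^b_{02},M^b_{01},W^b_{012}\bigr),
\end{multline}
where $M^a_{01}$ stands for $M_{\{a_0,a_1\}}$ and so on.

The numerical classes in~(\ref{coll}) were found with the help of Krah's idea:
apply to a full collection an isometry of the Picard lattice that fixes the
canonical class and reverses the positive cone. In~\cite{Kr} the required
vanishing of cohomology comes from the generality of the points, which is not
available here. We use bundles of rank two and deduce the vanishing from the
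special position itself, by restricting to the conics. The proof needs no
computer calculations.

We prove that~(\ref{coll}) is exceptional and not full in
section~\ref{sectionEC}, theorems~\ref{EC} and~\ref{notfull}. Statements (b)
and (c) are deduced in section~\ref{sectionstack}, theorem~\ref{stack}.

\section{The surfaces and the basic bundles.}

\subsection{Geometry of the surface $X$.}

Consider three smooth conics $\bar C_0,\bar C_1,\bar C_2\subset\P^2$ with exactly
one common point $p$. Assume that $\bar C_0$ and $\bar C_1$ have a simple
tangency at $p$, and that all other intersections of two of the conics are
transversal. We call this a \emph{conic configuration}. Let $q$ be the point
infinitely near to $p$ given by the common tangent of $\bar C_0$ and $\bar C_1$.
Put
$$F_0=(\bar C_1\cap\bar C_2)\setminus\{p\},\quad
F_1=(\bar C_0\cap\bar C_2)\setminus\{p\},\quad
F_2=\bigl((\bar C_0\cap\bar C_1)\setminus\{p\}\bigr)\cup\{q\}.$$
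Each $F_k$ has three elements, so $\Sigma=\{p\}\sqcup F_0\sqcup F_1\sqcup F_2$
has ten. The \emph{surface of the configuration} is the blow-up
$\pi\colon Y\to\P^2$ of these ten points. Denote by $E_i$ the total transform of
the exceptional curve over $i\in\Sigma$, and put $E_I=\sum_{i\in I}E_i$ for
$I\subset\Sigma$. The canonical class of $Y$ and the proper transforms of the
conics are
\begin{equation}\label{classes}
K=-3h+E_\Sigma,\qquad C_k=2h-E_\Sigma+E_{F_k}.
\end{equation}

\begin{prop}\label{geom}
Let $f$ and $X$ be as in the introduction.
\begin{itemize}
\item[(a)] $X$ is a log Del Pezzo surface with $-K_X=\O(1)$ and $K_X^2=1/15$. It
has three singular points, of types $\frac13(1,1)$, $\frac13(1,1)$ and
$\frac15(1,2)$, and $\XX$ is its canonical stack.
\item[(b)] The minimal resolution $Y$ of $X$ has big anticanonical class, and
$-2K_Y$ is effective.
\item[(c)] $Y$ is the surface of a conic configuration.
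\end{itemize}
\end{prop}

\begin{proof}
(a) The polynomial $f$ is not singular along the $x$-, $z$- and $w$-axes. Hence
it contains the monomials $x^9$, $yz^3$ and $w^2$. The monomials of degree $18$
without $x$ are $w^2,wy^3,y^6,yz^3$. The derivatives $f_x$ and $f_z$ have degrees
prime to $3$, so they vanish on the plane $x=z=0$. Therefore $f|_{x=z=0}$ is a
nondegenerate quadratic form in $w$ and $y^3$. After a change of coordinates we
have
$$f|_{x=0}=w^2+y^6+yz^3.$$
The points of $\XX$ with nontrivial stabilizer are the two points $P_0,P_1$ where
$x=z=0$, and the point $P_2=(0{:}0{:}1{:}0)$. At $P_0$ and $P_1$ the group $\mu_3$
acts on the local coordinates $x,z$ with weights $(2,2)$. At $P_2$ the group
$\mu_5$ acts on the local coordinates $x,w$ with weights $(2,4)$. This gives the
singularities and shows that $\XX$ is the canonical stack. By adjunction
$K_X=\O(18-19)$, so $K_X^2=18/(2\cdot3\cdot5\cdot9)=1/15$.

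(b) Let $\sigma\colon Y\to X$ be the minimal resolution. Over $P_0$ and $P_1$ lie
$(-3)$-curves $C_0$ and $C_1$. Over $P_2$ lie a $(-3)$-curve $C_2$ and a
$(-2)$-curve $\Gamma$ meeting it. The curve $\bar G=\{x=0\}\in|-2K_X|$ is reduced
and irreducible, and near each $P_k$ it is the image of a coordinate axis. By the
toric description of the resolution, its proper transform $G$ meets each of
$C_0,C_1,\Gamma$ transversally in one point and is disjoint from $C_2$. We get
\begin{align*}
\sigma^*\bar G&=G+\tfrac13C_0+\tfrac13C_1+\tfrac15C_2+\tfrac35\Gamma,\\
-K_Y&=-\sigma^*K_X+\tfrac13C_0+\tfrac13C_1+\tfrac25C_2+\tfrac15\Gamma.
\end{align*}
Thus $-K_Y$ is big. Since $Y$ is rational, $\Pic Y$ has no torsion, and
\begin{equation}\label{bianti}
-2K_Y\sim G+\Gamma+C_0+C_1+C_2.
\end{equation}

(c) The same formulas give
$$K_Y^2=\tfrac1{15}-\tfrac23-\tfrac25=-1,\qquad
G^2=\tfrac4{15}-\tfrac23-\tfrac35=-1,\qquad K_Y\cdot G=-1.$$
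So $G$ is a $(-1)$-curve. Contract $G$ and then $\Gamma$. We obtain a smooth
surface $Y'$ whose canonical class $K'$ satisfies $K'^2=1$. The images $C_k'$ of
the curves $C_k$ are smooth and pass through one point $p$. There $C_0'$ and
$C_1'$ have a simple tangency and $C_2'$ is transversal to both. We have
$$C_0'^2=C_1'^2=-1,\quad C_2'^2=-2,\quad C_0'C_1'=2,\quad C_0'C_2'=C_1'C_2'=1.$$
It follows that $-2K'\sim C_0'+C_1'+C_2'$ is nef. Hence $Y'$ is a weak Del Pezzo
surface of degree one.

The only $(-2)$-curve on $Y'$ is $C_2'$. Indeed, any other one would be disjoint
from all the $C_k'$. It would give a curve on $X$ disjoint from the ample divisor
$\bar G$.

The classes $C_0'+K'$ and $C_1'+K'$ are roots of the lattice $K'^\perp$ of type
$\mathrm E_8$, and their product is $1$. The Weyl group acts transitively on
ordered pairs of such roots. So there is an orthogonal basis $h,e_1,\ldots,e_8$
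of $\Pic Y'$ with $h^2=1$, $e_i^2=-1$, $K'=-3h+\sum e_i$ and
$$C_0'=2h-e_4-e_5-e_6-e_7-e_8,\qquad C_1'=2h-e_1-e_2-e_3-e_7-e_8.$$
Then $C_2'=2h-e_1-\ldots-e_6$. On a weak Del Pezzo surface, a class $e$ with
$e^2=K'e=-1$ that has nonnegative product with all $(-2)$-curves is the class of a
$(-1)$-curve, see~\cite[sect.~8.2]{Do}. Hence $e_1,\ldots,e_8$ are disjoint
$(-1)$-curves. Contracting them we get $\P^2$, and the $C_k'$ become irreducible,
hence smooth, conics. Each $e_i$ meets exactly two of the curves $C_k'$. In
particular, $e_i$ does not pass through $p$. By B\'ezout's theorem the three
conics form a conic configuration, and $Y$ is its surface.
\end{proof}

In the rest of this section and in section~\ref{sectionEC}, $Y$ is the surface of
an arbitrary conic configuration.

\subsection{Definition of the basic bundles.}

First we label the points. Choose $b_1\in F_1$ and $b_2\in F_2\setminus\{q\}$.
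The line through $b_1$ and $b_2$ contains at most one point of $F_0$, because
$F_0\cup\{b_1\}\subset\bar C_2$. Choose $b_0,b_3\in F_0$ outside this line. Label
the remaining points so that
\begin{equation}\label{labels}
\begin{gathered}
p=a_1,\qquad q=a_4,\\
F_0=\{a_2,b_0,b_3\},\qquad F_1=\{a_0,a_3,b_1\},\qquad F_2=\{a_4,b_2,b_4\}.
\end{gathered}
\end{equation}
Let $c$ be one of the letters $a,b$. The \emph{$c$-pairs} and the
\emph{$c$-triples} are the sets
$$\{c_0,c_1\},\ \{c_0,c_2\},\ \{c_1,c_2\}\quad\text{and}\quad
\{c_0,c_1,c_2\},\ \{c_1,c_2,c_3\},\ \{c_1,c_2,c_4\}.$$
We also count $\{b_3,b_4\}$ as a fourth $b$-pair; it will be used to prove
non-fullness. Note that no pair contains $q$, and that all $a$-triples
contain~$p$.

For $I\subset\Sigma$ define a subscheme $Z_I\subset\P^2$ of length $|I|$ as
follows. If $I$ contains at most one of $p,q$, then $Z_I$ is the reduced image of
$I$ in $\P^2$, the image of $q$ being $p$. If $I$ contains both, then the
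component of $Z_I$ at $p$ is the subscheme of length two with direction $q$. Let
$\II_I$ be the ideal sheaf of $Z_I$.

\begin{lemma}\label{push}
Let $I,I'\subset\Sigma$ be disjoint. If $q\in I$, assume that $p\notin I'$. Then
$R\pi_*\O(E_{I'}-E_I)=\II_I$.
\end{lemma}

\begin{proof}
For the blow-up of one point with exceptional curve $E$, the derived direct
images of $\O(E)$, $\O$ and $\O(-E)$ are $\O$, $\O$ and the ideal of the point.
This proves the lemma if $q\notin I$. Suppose $q\in I$, and work over a
neighborhood of $p$. The direct image under the blow-up of $q$ is the kernel of
the map $\mathcal L\to\mathcal L|_q$, where $\mathcal L=\O(-E_p)$ if $p\in I$ and
$\mathcal L=\O$ otherwise. In both cases $\mathcal L$ is relatively globally
generated over $\P^2$. So this map stays surjective after taking direct images,
and its kernel is then $\II_I$.
\end{proof}

\begin{lemma}\label{position}
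\
\begin{itemize}
\item[(a)] If $J$ is a triple, then $Z_J$ does not lie on a line.
\item[(b)] Let $T$ be the union of an $a$-triple and a $b$-triple, or the
complement in $\Sigma$ of the union of an $a$-pair and a $b$-pair. Then $Z_T$
does not lie on a conic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\{b_0,b_1,b_2\}$ and $\{b_1,b_2,b_3\}$ this holds by the choice of
labels. Each of the other four triples is disjoint from some $F_k$, so $Z_J$ lies
on the smooth conic $\bar C_k$.

(b) The set $T$ has six elements and contains $p$ or $q$. If it contains only
$q$, replace $q$ by $p$; this does not change $Z_T$. Further, $T$ contains one of
the sets
$$\{a_2,b_1,b_2\},\qquad\{b_3,a_3,b_4\},\qquad\{b_0,b_1,b_2\}.$$
Hence the five elements of $T\setminus\{p\}$ meet each of $F_0,F_1,F_2$. Some
$F_k$ therefore contains exactly one of them. Then $Z_T\cap\bar C_k$ has length
exactly five. A conic containing $Z_T$ must coincide with $\bar C_k$ by
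B\'ezout's theorem, but $\bar C_k$ does not contain $Z_T$.
\end{proof}

For a pair $I$ put
$$M_I=\O(2h-E_\Sigma+E_I).$$
For a triple $J$ put $h_J=2h-E_J$, and let $U_J$ be the space of quadratic forms
vanishing on $Z_J$. By lemma~\ref{push}, $H^\bullet(\O(h_J))=U_J$ is
three-dimensional and sits in degree zero. By lemma~\ref{position}a, the scheme
$Z_J$ is cut out by conics. Since $q\in J$ implies $p\in J$, we have
$\II_J\cdot\O_Y=\O(-E_J)$. So $\O(h_J)$ is globally generated, and the exact
sequence
\begin{equation}\label{WJ}
0\to W_J\to U_J\otimes\O\to\O(h_J)\to0
\end{equation}
defines a vector bundle $W_J$ of rank two. It satisfies
$$H^\bullet(W_J)=0,\qquad W_J^\vee\cong W_J(h_J).$$
We call the bundles $M_I$ and $W_J$ attached to $c$-pairs and $c$-triples
\emph{$c$-bundles}.

Finally, put $W=\pi^*\Omega_{\P^2}(1)$. This bundle is exceptional. The functor
$B\mapsto B^\dagger=B^\vee(-h)$ is a contravariant involution of $\D^b(Y)$, and
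$W^\dagger\cong W$.

\subsection{$\Ext$ groups between the basic bundles.}

\begin{prop}\label{Ext}
In (a)--(e), let $I,I'$ be pairs and $J,J'$ be triples, all with the same letter.
\begin{itemize}
\item[(a)] $\Ext^\bullet(M_I,W)=0$ and $\Ext^\bullet(W_J,W)=0$.
\item[(b)] $\Ext^\bullet(M_I,M_{I'})$ is zero if $|I\cap I'|=1$, and is $\C[-1]$
if $I\cap I'=\varnothing$.
\item[(c)] $W_J$ is exceptional, and $\Ext^\bullet(W_J,W_{J'})=0$ for $J\ne J'$.
\item[(d)] $\Ext^\bullet(M_I,W_J)$ equals $\C[-1]$, $0$, $\C[-2]$ if
$|I\cap J|=0$, $1$, $2$ respectively.
\item[(e)] $\Ext^\bullet(W_J,M_I)=0$ if $I\subset J$.
\item[(f)] $\Ext^\bullet(B',B^\dagger)=0$ for any $a$-bundle $B$ and any
$b$-bundle $B'$.
\end{itemize}
\end{prop}

\begin{proof}
We use lemma~\ref{push} and the projection formula throughout. The assumption of
the lemma always holds, because no pair contains $q$ and all $a$-triples contain
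$p$. Note that $H^\bullet(\P^2,\II_S)$ equals $\C$, $0$, $\C[-1]$ for a subset
$S\subset\Sigma$ with $0$, $1$, $2$ elements respectively.

(a) Both $M_I^{-1}$ and $\O(-h_J)$ have derived direct image $\O_{\P^2}(-2)$. The
bundles $\Omega_{\P^2}(-1)$ and $\Omega_{\P^2}(1)$ have no cohomology. Hence there
are no $\Ext$ groups from $M_I$, $\O(h_J)$ or $\O$ to $W$. It remains to
use~(\ref{WJ}).

(b) We have
$\Ext^\bullet(M_I,M_{I'})=H^\bullet(\O(E_{I'}-E_I))
=H^\bullet(\II_{I\setminus I'})$.

(c) Since $H^\bullet(W_{J'})=0$ and $H^\bullet(\O(-h_J))=0$, the
sequences~(\ref{WJ}) for $J$ and $J'$ give
$$\Ext^k(W_J,W_{J'})=\Ext^{k+1}(\O(h_J),W_{J'})=H^k(\O(E_J-E_{J'}))
=H^k(\II_{J'\setminus J}).$$
Two distinct triples with the same letter differ in exactly one element.

(d) Tensor~(\ref{WJ}) by $M_I^{-1}$. We have $H^\bullet(M_I^{-1})=0$ and
$$M_I^{-1}(h_J)=\O(E_{\Sigma\setminus(I\cup J)}-E_{I\cap J}).$$
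Therefore $\Ext^k(M_I,W_J)=H^{k-1}(\II_{I\cap J})$.

(e) Write $J=I\cup\{i\}$ and put $\VV=W_J^\vee\otimes M_I$. We prove
$H^\bullet(\VV)=0$ in $4$ steps.

1. It suffices to show that $H^0(\VV)=0$.

Dualizing~(\ref{WJ}), we get the exact sequence
$$0\to\O(E_I-E_{\Sigma\setminus J})\to U_J^*\otimes M_I\to\VV\to0.$$
Here $\chi(M_I)=6-8=-2$ and $\chi(\O(E_I-E_{\Sigma\setminus J}))=1-7=-6$. So
$\chi(\VV)=0$. Also $H^2(M_I)=0$, so $H^2(\VV)=0$.

2. There is $k\in\{0,1\}$ such that $F_k\cap J$ is a single element, and this
element belongs to $I$.

This is read off from~(\ref{labels}). All the cases are listed below.
$$\begin{array}{c|cccccc}
I&a_1a_2&a_0a_2&a_0a_1&b_1b_2&b_0b_2&b_0b_1\\ \hline
i&a_0,a_3,a_4&a_1&a_2&b_0,b_3,b_4&b_1&b_2\\
k&0&0&1&1&0&1
\end{array}$$
Put $F=F_k$ and $C=C_k\cong\P^1$.

3. $\VV|_C\cong\O_{\P^1}(-1)^{\oplus2}$, and hence $H^0(\VV)=H^0(\VV(-C))$.

By step 2 and~(\ref{classes}), $h_J\cdot C=4-2=2$ and $\deg M_I|_C=4-6=-2$. The
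conic $\bar C_k$ does not contain $Z_J$. So the restriction map
$U_J\to H^0(C,\O(h_J))$ is injective, and therefore bijective. Thus $W_J|_C$ is
the kernel of the evaluation map of $\O_{\P^1}(2)$, which is
$\O_{\P^1}(-1)^{\oplus2}$. The claim follows.

4. $H^0(\VV(-C))=0$.

By~(\ref{classes}), $M_I(-C)=\O(E_I-E_F)$. Using $W_J^\vee\cong W_J(h_J)$, we get
$$\VV(-C)\cong W_J(2h-E_{F\cup\{i\}}).$$
Let $V$ be the space of quadratic forms vanishing on $Z_{F\cup\{i\}}$.
By~(\ref{WJ}), $H^0(\VV(-C))$ is the kernel of the multiplication map
$U_J\otimes V\to H^0(\O_{\P^2}(4))$.

The scheme $Z_{F\cup\{i\}}$ consists of four distinct points. They lie on one of
our smooth conics, because $F\cup\{i\}$ is disjoint from one of $F_0,F_1,F_2$.
Hence $V$ has a basis of two coprime forms $s_1,s_2$, and these forms cut out
$Z_{F\cup\{i\}}$. A relation $u_1s_1+u_2s_2=0$ between quadratic forms forces
$(u_1,u_2)$ to be proportional to $(s_2,-s_1)$. So, if the kernel is nonzero,
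then $V\subset U_J$, that is, $Z_J\subset Z_{F\cup\{i\}}$. Then $J$ has at least
two elements in $F$, which contradicts step 2.

(f) By Serre duality, we must show that $B\otimes B'(K+h)$ has no cohomology.
Note that $M_I(K+h)=\O(E_I)$. There are three cases.

Let the bundles be $M_I$ and $M_{I'}$. Then we get $\O(2h-E_T)$ with
$T=\Sigma\setminus(I\cup I')$. Its cohomology is that of $\II_T(2)$. This
vanishes by lemma~\ref{position}b, since $Z_T$ has length six.

Let the bundles be $W_J$ and $M_I$, in either order. Then we get $W_J(E_I)$. We
have $H^\bullet(\O(E_I))=\C$ and $H^\bullet(\O(h_J+E_I))=U_J$. So the second map
in~(\ref{WJ}), twisted by $E_I$, induces an isomorphism on cohomology.

Let the bundles be $W_J$ and $W_{J'}$, and put $T=J\cup J'$. The tensor product
of the two sequences~(\ref{WJ}) shows that $W_J\otimes W_{J'}(K+h)$ is
quasi-isomorphic to the complex
\begin{multline*}
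U_J\otimes U_{J'}\otimes\O(-2h+E_\Sigma)\to\\
\bigl(U_J\otimes\O(E_{\Sigma\setminus J'})\bigr)\oplus
\bigl(U_{J'}\otimes\O(E_{\Sigma\setminus J})\bigr)\to
\O(2h+E_{\Sigma\setminus T}).
\end{multline*}
The first term has no cohomology, and the other two have only $H^0$. The induced
map $U_J\oplus U_{J'}\to H^0(\O_{\P^2}(2))$ is, up to sign, the sum of the two
inclusions. By lemma~\ref{position}b, $U_J\cap U_{J'}=0$. So this map of
six-dimensional spaces is an isomorphism.
\end{proof}

\section{Construction of the phantom.}
\label{sectionEC}

\begin{theorem}\label{EC}
On the surface $Y$ of any conic configuration, the collection~(\ref{coll}) of
$13$ vector bundles is exceptional.
\end{theorem}

\begin{proof}
First we check that for $c=a$ and for $c=b$ the collection
\begin{equation}\label{half}
(W,\ M^c_{12},W^c_{124},W^c_{123},M^c_{02},M^c_{01},W^c_{012})
\end{equation}
is exceptional. Its members are exceptional. By proposition~\ref{Ext}a, there are
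no $\Ext$ groups from the last six bundles to $W$. By proposition~\ref{Ext}b,c,
the three line bundles are mutually orthogonal, and so are the three bundles
$W_J$. The order in~(\ref{half}) is such that $M_I$ precedes $W_J$ if
$I\subset J$, and follows $W_J$ otherwise. In the first case
$\Ext^\bullet(W_J,M_I)=0$ by proposition~\ref{Ext}e. In the second case
$|I\cap J|=1$, and $\Ext^\bullet(M_I,W_J)=0$ by proposition~\ref{Ext}d.

The last seven terms of~(\ref{coll}) form the collection~(\ref{half}) for $c=b$.
The first seven terms are obtained from~(\ref{half}) for $c=a$ by applying
$\dagger$ and reversing the order, so they also form an exceptional collection.
By proposition~\ref{Ext}f, there are no $\Ext$ groups from the last six terms to
the first six.
\end{proof}

\begin{theorem}\label{notfull}
The collection~(\ref{coll}) is not full. Its left orthogonal
$\PP\subset\D^b(Y)$ is a phantom.
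\end{theorem}

The proof uses the following lemma. It replaces the height criterion of
A.\,Kuznetsov~\cite{Ku2}. The argument is the standard one by which an
exceptional collection without morphisms of nonpositive degree defines a bounded
t-structure; compare~\cite{KLP}.

\begin{lemma}\label{crit}
Let $(T_1,\ldots,T_m)$ be an exceptional collection with
$\Hom^{\le0}(T_i,T_j)=0$ for $i\ne j$. Suppose that an object
$L\in\langle T_1,\ldots,T_m\rangle$ satisfies $\Hom^{<0}(T_i,L)=0$ and
$\Hom^{\le0}(L,T_i)=0$ for all $i$. Then $L=0$.
\end{lemma}

\begin{proof}
Assume $L\ne0$. There is a sequence $0=L_0\to L_1\to\ldots\to L_N=L$ with cones
$T_{i_1}[n_1],\ldots,T_{i_N}[n_N]$. The component of $L$ in $\langle T_i\rangle$
is a direct sum of shifts of $T_i$. So we may assume that, for each fixed $i$,
the shifts of $T_i$ occur in non-increasing order.

If $n_s<n_{s+1}$, then $i_s\ne i_{s+1}$, and
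$\Hom(T_{i_{s+1}}[n_{s+1}],T_{i_s}[n_s+1])=0$. Hence these two cones can be
interchanged. After finitely many such steps we have $n_1\ge\ldots\ge n_N$.

The morphism $T_{i_1}[n_1]\to L$ is nonzero. Otherwise $T_{i_1}[n_1+1]$ would be
a direct summand of its cone. But this cone is an iterated extension of objects
$T_j[n]$ with $n\le n_1$, and there are no morphisms from $T_{i_1}[n_1+1]$ to
them. In the same way, the morphism $L\to T_{i_N}[n_N]$ is nonzero. The
assumptions on $L$ now give $n_1\le0$ and $n_N\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{notfull}]
Consider the line bundle $L=M^b_{34}$. By proposition~\ref{Ext}a,f, there are no
$\Ext$ groups from $L$ to the first seven terms of~(\ref{coll}). If~(\ref{coll})
were full, $L$ would lie in the subcategory generated by the last six terms, or
equivalently by
$$(T_1,\ldots,T_6)=
(M^b_{12},\,W^b_{124}[1],\,W^b_{123}[1],\,M^b_{02},\,M^b_{01},\,W^b_{012}).$$
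We check the assumptions of lemma~\ref{crit}.

1. $\Hom^{\le0}(T_i,T_j)=0$ for $i<j$.

Between two line bundles, or between two bundles of rank two, all groups vanish.
By proposition~\ref{Ext}d, the morphisms from $T_1$ to $T_2,T_3$ have degree $1$,
and the morphisms from $T_1,T_4,T_5$ to $T_6$ have degree $2$. The morphisms from
$T_2,T_3$ to $T_4,T_5$ have degree at least $1$ because of the shift.

2. $\Hom^{<0}(T_i,L)=0$.

Indeed, $L$ is a sheaf and each $T_i$ is a sheaf shifted by $0$ or $1$.

3. $\Hom^{\le0}(L,T_i)=0$.

By proposition~\ref{Ext}b,d, $\Hom^\bullet(L,T_i)$ is zero for $i=2,3$ and is
$\C[-1]$ for $i=1,4,5,6$.

The lemma gives $L=0$, which is false. So $\PP\ne0$. The subcategory $\PP$ is
admissible, being the orthogonal to an exceptional collection. The surface $Y$ is
obtained from $\P^2$ by ten blow-ups, so it has a full exceptional collection of
length $13$. Thus $K_0(Y)=\Z^{13}$ and $HH_\bullet(Y)=\C^{13}$. Both invariants
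are additive in semiorthogonal decompositions (for $HH_\bullet$ see~\cite{Ku1}).
Hence $K_0(\PP)=0$ and $HH_\bullet(\PP)=0$.
\end{proof}

Together with proposition~\ref{geom}, this proves statement (a) of the
introduction.

\begin{remark}
L.\,Borisov and K.\,Kemboi conjectured that a surface with an effective
anticanonical divisor has no phantoms~\cite[conj.~1.3]{BK}. Our example agrees
with this conjecture. For $I\subset J$, proposition~\ref{Ext}d and Serre duality
give a nonzero morphism $W_J\to M_I(K)$. Since $\Hom(W_J,M_I)=0$, it follows that
$|-K|$ is empty. On the other hand, $-2K$ is effective by~(\ref{bianti}). So the
conjecture becomes false if $-K$ is replaced by $-2K$, even for surfaces with big
anticanonical class. Such rational surfaces have finitely generated Cox
ring~\cite{TVV}, so phantoms also exist on Mori dream surfaces.
\end{remark}

\section{Phantoms on the stack and in matrix factorizations.}
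\label{sectionstack}

We return to the hypersurface $X$ and its minimal resolution $Y$. We need two
known results.

The first is due to Ishii and Ueda~\cite[theorems 1.2 and 1.4]{IU}. There are a
fully faithful functor $\Phi\colon\D^b(Y)\to\D^b(\XX)$ and a semiorthogonal
decomposition
\begin{equation}\label{IU}
\D^b(\XX)=\langle N_1,\ldots,N_\ell,\Phi(\D^b(Y))\rangle
\end{equation}
with exceptional objects $N_i$. Over a singular point $\C^2/\mu_r$, the functor
$\Phi$ is pull-back to the universal cluster $\ZZ\subset Y\times\C^2$ followed by
direct image. The point contributes one object $N_i$ for each non-special
character of $\mu_r$. There are $r-1-s$ such characters, where $s$ is the number
of exceptional curves over the point. In our case $\ell=1+1+2=4$.

Note that $\Phi(\O_Y)\cong\O_\XX$. It suffices to check this for the natural map
$\O_\XX\to\Phi(\O_Y)$ over a neighborhood of a singular point. There $\O_\ZZ$ is
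a globally generated sheaf on $Y$. It has no higher cohomology, since the
singularity is rational. Also $\ZZ$ is integral and maps properly and
birationally to $\C^2$, so the direct image of $\O_\ZZ$ is $\O_{\C^2}$.

The second result is due to Orlov~\cite{Or}. The Gorenstein parameter of $A$ is
$2+3+5+9-18=1$. Hence there is a semiorthogonal decomposition
\begin{equation}\label{Orlov}
\D^b(\qgr(A))=\langle A,\MF(f)\rangle,
\end{equation}
where the module $A$ corresponds to $\O_\XX$. The Serre functor $S$ of $\MF(f)$
satisfies $S^{18}\cong[34]$, see for example~\cite[sect.~4.2]{AA}. So $\MF(f)$ is
fractional Calabi--Yau of dimension $17/9$.

\begin{theorem}\label{stack}
Let $f$ be any homogeneous polynomial of degree $18$ in variables of degrees
$2,3,5,9$ with an isolated singularity.
\begin{itemize}
\item[(a)] The category $\D^b(\qgr(A))$ has a full exceptional collection of
length $17$ and a non-full exceptional collection of length $17$, both starting
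with $A$.
\item[(b)] The category $\MF(f)$ has a full exceptional collection of length $16$
and a non-full exceptional collection of length $16$.
\end{itemize}
In both cases the orthogonal to the non-full collection is a phantom equivalent
to $\PP$.
\end{theorem}

\begin{proof}
By proposition~\ref{geom}c, theorems~\ref{EC} and~\ref{notfull} apply to $Y$.
Tensor the collection~(\ref{coll}) and the category $\PP$ by $(M^b_{12})^{-1}$.
We obtain a decomposition
$$\D^b(Y)=\langle T_1,\ldots,T_{13},\PP'\rangle$$
in which the $T_i$ are exceptional, $T_8=\O_Y$ and $\PP'\cong\PP$. Substituting
it into~(\ref{IU}), we get
$$\D^b(\qgr(A))=
\langle N_1,\ldots,N_4,\Phi(T_1),\ldots,\Phi(T_{13}),\Phi(\PP')\rangle,$$
where $\Phi(T_8)=A$. Mutate the eleven objects preceding $A$ to the right
through~$A$. This gives an exceptional collection of length $17$ that starts with
$A$ and has left orthogonal $\Phi(\PP')$.

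The blow-up formula gives a full exceptional collection of length $13$ on $Y$
that contains $\O_Y$. The same procedure turns it into a full collection of
length $17$ starting with $A$. This proves (a).

By~(\ref{Orlov}), the left orthogonal to $A$ is $\MF(f)$. Removing $A$ from the
two collections, we obtain (b).
\end{proof}

\end{document}
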